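\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Counting low--lying Stark states with half--strips]
{A short proof of the asymptotics of low--lying states in the two--dimensional confined Stark effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Read's Weyl-type asymptotics for the low-lying eigenvalues of the Dirichlet Stark operator on a bounded planar domain. The domain is cut into slices of width $\sqrt h$ parallel to the field, which reduces the problem to counting lattice points in an ellipse. The argument covers both of Read's energy regimes at once and gives a remainder estimate. It also yields his asymptotics for the density of the spectral projector, with local $L^1$ convergence in place of weak convergence.
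\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be open and bounded, and let
\begin{equation*}
    \Lc_h=-h^2\Delta+x_1\quad\text{in }L^2(\Omega)
\end{equation*}
be the Stark operator with form domain $H^1_0(\Omega)$. We assume that $x_1$ attains its minimum over $\overline\Omega$ at a single point $X_0$, that $\partial\Omega$ is a smooth curve near $X_0$, and that its curvature $\kappa_0$ at $X_0$ is positive. After a translation, $X_0$ is the origin.

Write $0<z_1<z_2<\dots$ for the absolute values of the zeros of the Airy function $\mathrm{Ai}$. Cornean, Krej\v{c}i\v{r}\'{\i}k, Pedersen, Raymond and Stockmeyer \cite{CKPRS} proved that, for fixed $n$ and $h\to0_+$,
\begin{equation*}
    \lambda_n(\Lc_h)=z_1h^{2/3}+(2n-1)\sqrt{\frac{\kappa_0}{2}}\,h+\Oc(h^{4/3}).
\end{equation*}
Read \cite{Read} then studied the energies $\mu h^{2/3}$ and $z_1h^{2/3}+\mu h^\alpha$ with $\alpha\in(2/3,1)$, below which the number of eigenvalues can grow without bound. He found the asymptotics of the Riesz means and of the density of the spectral projector. His proof flattens the boundary, passes to Schr\"odinger operators with operator-valued potentials, and combines Agmon estimates, the one-dimensional Weyl law and perturbation theory. Limits of this kind, in which only some of the variables become classical, are called partially semiclassical by Carlen, Frank and Larson \cite{CFL}, who treat homogeneous potentials using heat traces and coherent states.

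The purpose of this note is to prove both of Read's theorems from the min--max principle and separation of variables in Cartesian coordinates.

\subsection{Main results}

We denote by $N(T,\Lambda)$ the number of eigenvalues of $T$ less than $\Lambda$, and interpret the Riesz mean $\Tr(T-\Lambda)_-^\gamma$ as $N(T,\Lambda)$ when $\gamma=0$. The first result is \cite[Theorem 1.1]{Read}. The constant there is written using $4\pi L^{\mathrm{cl}}_{\gamma,2}=\Gamma(\gamma+1)/\Gamma(\gamma+2)=1/(\gamma+1)$.

\begin{theorem}\label{thm:trace}
For $\gamma\geq0$, $\alpha\in(2/3,1)$ and $\mu\geq0$,
\begin{align*}
    \lim_{h\to0_+}h^{(1-2\gamma)/3}\Tr\left(\Lc_h-\mu h^{2/3}\right)_-^\gamma
    &=\frac{1}{(\gamma+1)\sqrt{2\kappa_0}}\sum_{k\geq1}(\mu-z_k)_+^{\gamma+1},\\
    \lim_{h\to0_+}h^{1-\alpha(1+\gamma)}\Tr\left(\Lc_h-z_1h^{2/3}-\mu h^\alpha\right)_-^\gamma
    &=\frac{\mu^{\gamma+1}}{(\gamma+1)\sqrt{2\kappa_0}}.
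\end{align*}
\end{theorem}

We obtain these limits with errors $\Oc(h^{1/6})$ and $\Oc(h^{(1-\alpha)/2})$, respectively.

The only special-function input is the following classical fact. The Dirichlet operator $-\mathrm{d}^2/\mathrm{d}t^2+t$ in $L^2(\R_+)$ has the eigenvalues $z_k\to\infty$ and the orthonormal basis of eigenfunctions
\begin{equation*}
    \mathrm{a}_k(t)=\frac{\mathrm{Ai}(t-z_k)}{\|\mathrm{Ai}(\cdot-z_k)\|_{L^2(\R_+)}},\qquad k\geq1,
\end{equation*}
and $\mathrm{a}_k$, $\mathrm{a}_k'$ decay faster than any exponential \cite[\S9.7(ii)]{DLMF}.

To state the second result, parameterise $\partial\Omega$ near $X_0=\beta(0)$ by arc length as $\beta(s)$, let $n(s)$ be the outward unit normal, and let $\tau(s,t)=\beta(s)-tn(s)$ be the tubular coordinates, defined for small $|s|$ and $t$. Let $\rho_h(\cdot\,;\Lambda)=\sum_{\lambda_i<\Lambda}|u_i|^2$, where the $u_i$ are orthonormal eigenfunctions of $\Lc_h$ with eigenvalues $\lambda_i$.

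\begin{theorem}\label{thm:density}
For $\alpha\in(2/3,1)$ and $\mu\geq0$, the limits
\begin{align*}
    h^{4/3}\rho_h\big(\tau(h^{1/3}s,h^{2/3}t);\mu h^{2/3}\big)
    &\to\frac1\pi\sum_{k\geq1}\Big(\mu-z_k-\frac{\kappa_0}{2}s^2\Big)_+^{1/2}\mathrm{a}_k(t)^2,\\
    h^{5/3-\alpha/2}\rho_h\big(\tau(h^{\alpha/2}s,h^{2/3}t);z_1h^{2/3}+\mu h^\alpha\big)
    &\to\frac1\pi\Big(\mu-\frac{\kappa_0}{2}s^2\Big)_+^{1/2}\mathrm{a}_1(t)^2
\end{align*}
hold as $h\to0_+$ in $L^1(K)$ for every bounded open $K\subset\R\times\R_+$.
\end{theorem}

This contains \cite[Theorem 1.2]{Read}, where the convergence is in the sense of distributions.

The idea is to leave the boundary curved and to cut $\Omega$ into slices of width $\sqrt h$ parallel to the field. Each slice lies inside a half-strip, and each relevant slice contains a long rectangle. On both of these the variables separate exactly. The position of a slice and its transverse mode number then form a lattice point in an ellipse.

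The ingredients are old. Dirichlet--Neumann bracketing goes back to Weyl and Courant (see \cite[Section XIII.15]{RS}), and the lattice count is Gauss's. Bracketing into slices is familiar from the study of horn-shaped regions \cite{vdB}. Read also uses bracketing and the Airy operator, but only after flattening the boundary. For the density we use the standard fact that a projector of nearly minimal energy is close to the spectral projector. Identities expressing this appear, for example, in \cite{FLLS}, and variational arguments give $L^1$ versions of the local Weyl law in \cite{CL}.

Section \ref{sec:count} treats the counting function. Theorems \ref{thm:trace} and \ref{thm:density} are deduced in Sections \ref{sec:trace} and \ref{sec:density}.

\section{Approximation of the counting function}\label{sec:count}

Fix $M>0$. In this section $h$ is small and all constants depend only on $\Omega$ and $M$.

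Let $f(y)=\inf\{x_1\colon(x_1,y)\in\Omega\}$, with $\inf\emptyset=\infty$. Near the origin, $\Omega$ is the region to the right of a smooth graph. Outside any neighbourhood of the origin, $x_1$ has a positive lower bound on $\Omega$. The graph is therefore that of $f$ for small $|y|$, and, as $\Omega$ is bounded, there are $c,d>0$ such that $f$ is smooth on $[-d,d]$ and
\begin{gather}
    f(y)=\frac{\kappa_0}{2}y^2+\Oc(|y|^3)\ \text{ on }[-d,d],\qquad f(y)\geq cy^2\ \text{ on }\R,\label{eqn:f}\\
    \{x\colon|x_2|<d,\ f(x_2)<x_1<2d\}\subset\Omega.\label{eqn:inside}
\end{gather}
For $j\in\Z$ put
\begin{equation*}
    I_j=\big(j\sqrt h,(j+1)\sqrt h\big),\qquad b_j=\inf_{I_j}f,\qquad B_j=\sup_{I_j}f,
\end{equation*}
and $j^*=\min\{|j|,|j+1|\}$. The map $j\mapsto j^*$ is two-to-one from $\Z$ onto $\N_0$, and $|y|/\sqrt h$ ranges over $(j^*,j^*+1)$ on $I_j$. In particular $b_j\geq c(j^*)^2h$. If $j^*=\Oc(h^{-1/6})$, then $|y|^3=\Oc(h)$ on $I_j$, so that
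\begin{equation}\label{eqn:ends}
    b_j=\frac{\kappa_0}{2}(j^*)^2h+\Oc(h),\qquad B_j=\frac{\kappa_0}{2}(j^*+1)^2h+\Oc(h).
\end{equation}

For the finitely many $j$ with $b_j<\infty$, consider the half-strips $S_j=(b_j,\infty)\times I_j$. Their union $S$ contains $\Omega$ up to a null set. Let $\Hc_h$ be the direct sum of the operators $-h^2\Delta+x_1$ in $L^2(S_j)$, with a Dirichlet condition on the vertical side and Neumann conditions on the two horizontal sides. Put $\varphi_0=1$ and $\varphi_m(u)=\sqrt2\cos(\pi mu)$ for $m\geq1$. By separation of variables, $\Hc_h$ has an orthonormal basis of eigenfunctions $e_{jkm}$, supported in $S_j$, with eigenvalues $\nu_{jkm}$, where $k\geq1$, $m\geq0$ and
\begin{equation}\label{eqn:basis}
\begin{split}
    e_{jkm}(x)&=h^{-7/12}\,\mathrm{a}_k\big(h^{-2/3}(x_1-b_j)\big)\,\varphi_m(h^{-1/2}x_2),\\
    \nu_{jkm}&=b_j+z_kh^{2/3}+\pi^2m^2h.
\end{split}
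\end{equation}
The vertical sides of the $S_j$ do not meet $\Omega$. Hence extension by zero maps $H_0^1(\Omega)$ into the form domain of $\Hc_h$, preserving the norm and the value of the quadratic form. By the min--max principle,
\begin{equation}\label{eqn:order}
    N(\Lc_h,\Lambda)\leq N(\Hc_h,\Lambda)\quad\text{for all }\Lambda.
\end{equation}

\begin{proposition}\label{prop:count}
Let $T$ be $\Lc_h$ or $\Hc_h$. Uniformly in $\Lambda\leq Mh^{2/3}$, and with $E=(\Lambda-z_1h^{2/3})_+$,
\begin{equation*}
    N(T,\Lambda)=\frac{1}{h\sqrt{2\kappa_0}}\sum_{k\geq1}\big(\Lambda-z_kh^{2/3}\big)_++\Oc\big(1+\sqrt{E/h}\big).
\end{equation*}
\end{proposition}

\begin{proof}
Put $r_k=(\Lambda-z_kh^{2/3})/h$ and, for $i=0,1$,
\begin{equation*}
    G_i(r)=\#\Big\{(l,m)\in\Z^2\colon l,m\geq i,\ \frac{\kappa_0}{2}l^2+\pi^2m^2<r\Big\}.
\end{equation*}
We claim that, for some constant $C$,
\begin{equation}\label{eqn:sandwich}
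    2\sum_{z_k<M}G_1(r_k-C)\leq N(\Lc_h,\Lambda)\leq N(\Hc_h,\Lambda)\leq2\sum_{z_k<M}G_0(r_k+C).
\end{equation}

The middle inequality is \eqref{eqn:order}. If $\nu_{jkm}<\Lambda$, then $z_k<M$ and $c(j^*)^2h\leq b_j<Mh^{2/3}$. Thus \eqref{eqn:ends} applies and gives $\frac{\kappa_0}{2}(j^*)^2+\pi^2m^2<r_k+C$. This proves the last inequality.

For the first, take all $j$ with $\frac{\kappa_0}{2}(j^*)^2h<Mh^{2/3}$. By \eqref{eqn:inside} and \eqref{eqn:ends}, the disjoint rectangles $(B_j,B_j+d)\times I_j$ lie in $\Omega$. So $N(\Lc_h,\Lambda)$ is at least the total number of their Dirichlet eigenvalues below $\Lambda$. These eigenvalues are
\begin{equation}\label{eqn:rect}
    B_j+z_k(L)h^{2/3}+\pi^2m^2h,\qquad k,m\geq1,
\end{equation}
where $L=dh^{-2/3}$ and $z_k(L)$ is the $k$th Dirichlet eigenvalue of $-\mathrm{d}^2/\mathrm{d}t^2+t$ on $(0,L)$. Multiplying $\mathrm{a}_1,\dots,\mathrm{a}_k$ by $\min\{1,(L-t)_+\}$ changes them by $\Oc(e^{-L})$ in the form norm. Using the products as trial functions gives $z_k(L)\leq z_k+\Oc(e^{-L})$ for $z_k<M$. For these $k$, by \eqref{eqn:ends}, the number \eqref{eqn:rect} is less than $\Lambda$ as soon as
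\begin{equation*}
    \frac{\kappa_0}{2}(j^*+1)^2+\pi^2m^2<r_k-C.
\end{equation*}
Since $hr_k<Mh^{2/3}$, every $j$ satisfying this inequality is among those we took. This proves \eqref{eqn:sandwich}.

The quarter ellipse $\{l,m>0\colon\frac{\kappa_0}{2}l^2+\pi^2m^2<r\}$ has area $r_+/(2\sqrt{2\kappa_0})$. Comparison with unit squares shows that this area lies between $G_1(r)$ and $G_0(r)$. The difference $G_0(r)-G_1(r)$ counts points on the axes, so it is $\Oc(1+\sqrt{r_+})$. Hence
\begin{equation*}
    2G_i(r)=\frac{r_+}{\sqrt{2\kappa_0}}+\Oc(1+\sqrt{r_+}),\qquad i=0,1.
\end{equation*}
Insert this in \eqref{eqn:sandwich}, and note that $r_k\leq E/h$ for all $k$ and $r_k\leq0$ when $z_k\geq M$.
\end{proof}

\section{Proof of Theorem \ref{thm:trace}}\label{sec:trace}

We treat the two regimes together by setting
\begin{equation*}
\begin{array}{lll}
    \Lambda_h=\mu h^{2/3},&\mu_k=\mu-z_k,&\text{if }\alpha=2/3,\\[3pt]
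    \Lambda_h=z_1h^{2/3}+\mu h^\alpha,\quad&\mu_1=\mu,\ \ \mu_k=-\infty\ \ (k\geq2),\quad&\text{if }\alpha\in(2/3,1).
\end{array}
\end{equation*}
In either case, for small $h$ and all $k$,
\begin{equation}\label{eqn:muk}
    \big(\Lambda_h-z_kh^{2/3}\big)_+=h^\alpha(\mu_k)_+\leq\mu h^\alpha.
\end{equation}
From now on $M=z_1+\mu+1$, and constants may also depend on $\mu$, $\alpha$ and $\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Let $T$ be $\Lc_h$ or $\Hc_h$. By \eqref{eqn:basis} and \eqref{eqn:order}, $T\geq z_1h^{2/3}$. So for $\gamma>0$,
\begin{equation*}
    \Tr(T-\Lambda_h)_-^\gamma=\gamma\int_0^{\mu h^\alpha}r^{\gamma-1}N(T,\Lambda_h-r)\dd r.
\end{equation*}
Proposition \ref{prop:count} and \eqref{eqn:muk} give, uniformly in $r\geq0$,
\begin{equation*}
    N(T,\Lambda_h-r)=\frac{1}{h\sqrt{2\kappa_0}}\sum_{k\geq1}(h^\alpha\mu_k-r)_++\Oc\big(h^{(\alpha-1)/2}\big).
\end{equation*}
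Integrating, or setting $r=0$ if $\gamma=0$, we obtain for all $\gamma\geq0$
\begin{equation}\label{eqn:riesz}
    h^{1-\alpha(1+\gamma)}\Tr(T-\Lambda_h)_-^\gamma
    =\frac{1}{(\gamma+1)\sqrt{2\kappa_0}}\sum_{k\geq1}(\mu_k)_+^{\gamma+1}+\Oc\big(h^{(1-\alpha)/2}\big).
\end{equation}
For $T=\Lc_h$ this gives the first limit when $\alpha=2/3$ and the second when $\alpha>2/3$.
\end{proof}

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

We keep the notation of Section \ref{sec:trace} and put $R=h^{\alpha-1}$, which tends to infinity. Write $\rho_h=\rho_h(\cdot\,;\Lambda_h)$, extended by zero to $S$. The number of $m\geq0$ with $\nu_{jkm}<\Lambda_h$ is
\begin{equation}\label{eqn:njk}
    n_{jk}=\Big\lceil\frac{1}{\pi\sqrt h}\big(\Lambda_h-z_kh^{2/3}-b_j\big)_+^{1/2}\Big\rceil.
\end{equation}
Since \eqref{eqn:riesz} holds for both $\Lc_h$ and $\Hc_h$, their spectral projectors must be close. This allows us to replace $\rho_h$ by the explicit function
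\begin{equation*}
    \sigma_h(x)=h^{-7/6}\sum_{z_k<M}n_{jk}\,\mathrm{a}_k\big(h^{-2/3}(x_1-b_j)\big)^2,\qquad x\in S_j.
\end{equation*}

\begin{lemma}\label{lem:close}
We have $\|\rho_h-\sigma_h\|_{L^1(S)}=\Oc(R^{7/8})$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the spectral projectors of $\Lc_h$ and $\Hc_h$ below $\Lambda_h$, both regarded as acting in $L^2(S)$. Their ranks are $\Oc(R)$. For $\omega=(j,k,m)$ put $p_\omega=\|Pe_\omega\|^2\in[0,1]$, and let $q_\omega$ be $1$ if $\nu_\omega<\Lambda_h$ and $0$ otherwise. Then
\begin{equation}\label{eqn:HS}
    \|P-Q\|_{\HS}^2=\sum_\omega\|(P-Q)e_\omega\|^2=\sum_\omega|p_\omega-q_\omega|.
\end{equation}
The form of $\Hc_h$ extends that of $\Lc_h$, so $\lambda_i=\sum_\omega\nu_\omega|(u_i,e_\omega)|^2$. Summing over $\lambda_i<\Lambda_h$ gives $\sum_\omega(\nu_\omega-\Lambda_h)p_\omega=-\Tr(\Lc_h-\Lambda_h)_-$. As $(\nu_\omega-\Lambda_h)(p_\omega-q_\omega)\geq0$, it follows from \eqref{eqn:riesz} with $\gamma=1$ that
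\begin{equation}\label{eqn:excess}
    \sum_\omega|\nu_\omega-\Lambda_h|\,|p_\omega-q_\omega|
    =\Tr(\Hc_h-\Lambda_h)_--\Tr(\Lc_h-\Lambda_h)_-=\Oc(hR^{3/2}).
\end{equation}
By Proposition \ref{prop:count} at the energies $\Lambda_h\pm hR^{3/4}$, only $\Oc(R^{3/4})$ indices satisfy $|\nu_\omega-\Lambda_h|<hR^{3/4}$, and each contributes at most $1$ to \eqref{eqn:HS}. By \eqref{eqn:excess}, the remaining indices contribute $\Oc(R^{3/4})$ in total. Thus $\|P-Q\|_{\HS}=\Oc(R^{3/8})$.

In terms of integral kernels, $\rho_h(x)=\int|P(x,x')|^2\dd x'$, and likewise for the density $\rho_Q$ of $Q$. The Cauchy--Schwarz inequality therefore gives
\begin{equation*}
    \|\rho_h-\rho_Q\|_{L^1(S)}\leq\|P-Q\|_{\HS}\big(\|P\|_{\HS}+\|Q\|_{\HS}\big)=\Oc(R^{7/8}).
\end{equation*}
Finally, $\varphi_m(u)^2=1+\cos(2\pi mu)$ for $m\geq1$, so \eqref{eqn:basis} and the orthogonality of the cosines yield
\begin{equation*}
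    \|\rho_Q-\sigma_h\|_{L^1(S)}\leq\sum_{j,k}\int_0^1\Big|\sum_{1\leq m<n_{jk}}\cos(2\pi mu)\Big|\dd u\leq\sum_{j,k}\sqrt{n_{jk}}.
\end{equation*}
Here $n_{jk}=\Oc(\sqrt R)$, and $n_{jk}=0$ unless $z_k<M$ and $c(j^*)^2<\mu R$. The last sum is thus $\Oc(R^{3/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
For $(s,t)\in K$ let $x=\tau(h^{\alpha/2}s,h^{2/3}t)$. This change of variables has Jacobian $h^{\alpha/2+2/3}(1+o(1))$ in absolute value, so Lemma \ref{lem:close} gives
\begin{equation*}
    h^{5/3-\alpha/2}\int_K|\rho_h(x)-\sigma_h(x)|\dd s\dd t=\Oc(R^{-1/8})\to0.
\end{equation*}
It remains to find the limit of $h^{5/3-\alpha/2}\sigma_h(x)$.

At $(0,0)$ the map $\tau=(\tau_1,\tau_2)$ satisfies $\partial_s\tau=(0,\pm1)$ and $\partial_t\tau=(1,0)$. The smooth function $\tau_1-f\circ\tau_2$ vanishes for $t=0$, and its $t$-derivative at $(0,0)$ is $1$. Hence, uniformly on $K$,
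\begin{equation*}
    x_2=\pm h^{\alpha/2}s+o(h^{\alpha/2}),\qquad x_1-f(x_2)=h^{2/3}t+o(h^{2/3}).
\end{equation*}
Off a null set, $x_2$ lies in some $I_j$. On this interval $f'=\Oc(h^{\alpha/2})$, so $f(x_2)-b_j=\Oc(h^{(1+\alpha)/2})=o(h^\alpha)$. Together with \eqref{eqn:f} and $\alpha\geq2/3$, this shows that
\begin{equation*}
    h^{-\alpha}b_j\to\frac{\kappa_0}{2}s^2,\qquad h^{-2/3}(x_1-b_j)\to t.
\end{equation*}
By \eqref{eqn:muk} and \eqref{eqn:njk}, we conclude that
\begin{align*}
    h^{5/3-\alpha/2}\sigma_h(x)&=\sum_{z_k<M}\frac{n_{jk}}{\sqrt R}\,\mathrm{a}_k\big(h^{-2/3}(x_1-b_j)\big)^2\\
    &\to\frac1\pi\sum_{k\geq1}\Big(\mu_k-\frac{\kappa_0}{2}s^2\Big)_+^{1/2}\mathrm{a}_k(t)^2
\end{align*}
in $L^\infty(K)$, and hence in $L^1(K)$. This is the first assertion when $\alpha=2/3$ and the second when $\alpha>2/3$.
\end{proof}

\end{document}
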